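# Treatment Effects in Unobserved High-Risk Populations Without Treatment-Effect Sufficiency: How Many Risk Classes Can a Study Identify?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Treatment effects in a high-risk population are hard to learn when risk status is never recorded together with the outcome. Score-based methods assume either that true status does not modify the effect given the score, or that some predictor of status does not modify it given status. We show that neither assumption is needed if treatment shifts the outcome distribution within each latent risk class. The shifts, class sizes, and class-specific control distributions are unknown and may vary freely with covariates. A study with $J$ arms and $d$ outcomes then generically identifies the effects in up to $J+d-1$ classes; with two arms, the class sizes are supplied externally. This number is sharp for one outcome and for two arms. With one more class, almost any effects that reproduce the average effect fit exactly once the outcomes are sufficiently noisy. With fewer classes than arms, generic identification holds for every choice of control distributions and allows random effects within classes. For a scalar outcome, we construct a cross-fitted, root-$n$ asymptotically normal estimator of the high-risk group average treatment effect. It covers fewer classes than arms, and two classes with two arms.

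## 1. Introduction

Prevention research often targets people with an underlying condition, such as amyloid pathology, that is too costly to measure in the cohort where treatment and outcomes are recorded. A reference study may supply each participant's probability of having the condition. It does not reveal whether those who have it respond differently from otherwise similar participants who do not. That possibility is usually the reason for studying them.

Let $A\in\{0,\ldots,J-1\}$ be treatment, $Y(a)\in\mathbb R^d$ the potential outcome, and $D\in\{1,\ldots,K\}$ an unobserved risk class unaffected by treatment. The covariates $X$ include a subgroup variable $Z$. Following Zhang et al. (2026), we study the high-risk group average treatment effect (GATE)
$$
\psi_a(z)=E\{Y(a)-Y(0)\mid D>c,\ Z=z\}. \tag{1}
$$
Their risk-score-weighted (RSW) estimator relies on treatment-effect sufficiency: given the score and subgroup, true membership has no bearing on the mean effect. Their simulations show bias when this fails, and a larger reference sample does not remove it. With no restriction in its place, (1) is only bounded (Cross and Manski, 2002; Kallus et al., 2022).

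Existing routes to point identification restrict either the covariates or the latent distributions. Principal-score methods make an assumption related to sufficiency (Ding and Lu, 2017). Regression on membership probabilities requires an exclusion restriction (Goodman, 1953; Kurbucz, 2026; Lan et al., 2026). Mixture methods use normal components (see Feller et al., 2016), symmetry (Hunter et al., 2007), a common error law (Tosh et al., 2025), or conditionally independent measurements (Hall and Zhou, 2003; Allman et al., 2009). Koch and Imai (2026) characterize identification for finite outcomes when the support of the potential outcomes is specified in advance.

The closest result is that of Kitamura and Laage (2018). They identify mixtures with unspecified components from componentwise shifts, using Fourier and Laplace transforms. Their result for a general number of components moves a continuous covariate through a neighborhood. We use the same restriction across a few treatment arms and ask how many arms are needed. The resulting linear system also appears in algorithms that separate superposed moving images and stellar spectra (Bergen et al., 1992; Hadrava, 1995).

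This paper (i) identifies (1) for up to $J+d-1$ classes without sufficiency, exclusion, or a model for the control distributions; (ii) proves that this number cannot be increased when $d=1$ or $J=2$; and (iii) develops root-$n$ inference that allows effects to depend nonparametrically on covariates.

## 2. Methods

We observe independent copies of $(X,A,Y)$. Throughout, $J,K\ge2$ and all outcomes have finite means.

### 2.1 Identification and assumptions

We assume **(A1) Consistency:** $Y=Y(A)$. **(A2) Unconfoundedness:** $Y(a)\perp\!\!\!\perp A\mid X$ for each $a$. **(A3) Positivity:** $\pi_a(x)=\Pr(A=a\mid X=x)$ is bounded away from zero. We replace sufficiency with the following condition.

**(S) Within-class shift:** given $D=h$ and $X=x$, $Y(a)$ has the same law as $Y(0)+\tau_{ah}(x)$.

For log event times, (S) is an accelerated failure time model within each class. The control law $F_h(\cdot\mid x)$ of class $h$ is unspecified, so membership may depend on the untreated outcome in any way. The coordinates of $Y$ may also be dependent within a class.

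Write $\chi_h$ for the characteristic function of $F_h$. Our first theorem needs only a weaker condition.

**(S\*) Within-class random effect:** given $D=h$ and $X=x$, $Y(a)$ has characteristic function $\chi_he^{g_{ah}}$, where $g_{ah}$ is entire, $g_{ah}(0)=0$, and $g_{0h}=0$.

Condition (S) is the case $g_{ah}(t)=it\cdot\tau_{ah}$. Condition (S\*) also allows treatment to add independent normal effects, or compound Poisson effects with any bounded jump distribution. In general $\tau_{ah}=-i\nabla g_{ah}(0)$ is the mean effect in class $h$.

With $w_h(x)=\Pr(D=h\mid X=x)>0$,
$$
\psi_a(z)=\frac{E\{\sum_{h>c}w_h(X)\tau_{ah}(X)\mid Z=z\}}{E\{\sum_{h>c}w_h(X)\mid Z=z\}}. \tag{2}
$$
It therefore suffices to identify $w$ and $\tau=(\tau_{ah})_{a\ge1,h\le K}$ at almost every $x$. We fix $x$ and suppress it.

By (A1)–(A3), the characteristic function $\varphi_a$ of $Y(a)$ and the average effect $m_a$ are identified. They satisfy
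$$
\varphi(t)=M(t)\{w_h\chi_h(t)\}_{h\le K},\qquad m_a=\sum_hw_h\tau_{ah}, \tag{3}
$$
where $M(t)$ is the $J\times K$ matrix with entries $e^{g_{ah}(t)}$. Eliminating the control laws leaves
$$
\varphi(t)\in\operatorname{col}M(t). \tag{4}
$$
If $K<J$, this restricts the data at every frequency. If $K\ge J$, it restricts them only where $M(t)$ loses row rank, possibly at complex $t$.

For example, take $J=K=2$, $d=1$, and $\Delta=\tau_{12}-\tau_{11}$. Under (S), condition (4) says that
$$
Y(1)-\tau_{11}\ \text{ and }\ Y(0)\ \text{ have the same law modulo }\Delta. \tag{5}
$$

### 2.2 The number of identifiable classes

A *competitor* is any model with at most $K$ classes that satisfies the same assumption, (S) or (S\*), and has the same $J$ outcome laws. A quantity is *identified* if every competitor gives it the same value after relabeling. Genericity is required only of the true model, never of competitors.

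**Theorem 1 (Fewer classes than arms).** *Suppose (S\*) holds and $K<J$. There is a finite union of hyperplanes $\mathcal N$ depending only on $(J,K,d)$, and for every $F=(F_1,\ldots,F_K)$ a finite union $\mathcal N_F$ of hyperplanes through the origin of $\mathbb R^K$, with the following property. If $\tau\notin\mathcal N$ and $w\notin\mathcal N_F$, then $K$, $w$, $\tau$, and the law of every $Y(a)$ in every class are identified.*

Thus three arms identify two classes for any pair of control laws, all but finitely many prevalences, and effects in an open dense set.

When $K\ge J$, special control laws can hide the restriction. For instance, uniform noise on an interval of length $\Delta'$ makes (5) hold for the spurious value $\Delta'$. We define "almost every control law" through a finite-dimensional perturbation, in the spirit of Hunt et al. (1992).

Put $p=JKd$. For $k\in\{0,\ldots,p-1\}^d$, let $N_k$ be the law of a standard normal vector plus independent unit-rate gamma coordinates with shapes $k_1,\ldots,k_d$; shape zero means no gamma term. Define
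$$
F_h^\varepsilon=F_h+\sum_k\varepsilon_{hk}(N_k-F_h),\qquad \varepsilon_{hk}\ge0,\quad\sum_k\varepsilon_{hk}\le1. \tag{6}
$$

**Theorem 2 (Up to $J+d-1$ classes).** *Suppose (S) holds and $J\le K\le J+d-1$. For Lebesgue almost every $\tau$, the following is true. Take any positive class sizes $w$ and any laws $F_h$ with $\int e^{\eta\|y\|}dF_h<\infty$ for some $\eta>0$. For almost every $\varepsilon$, in the model with control laws $F_h^\varepsilon$:*

*(a) if $J\ge3$, then $w$ and $\tau$ are identified;*

*(b) if $J=2$ and $w$ is known and has rationally independent entries, then $\tau$ is identified.*

Almost every $w$ has rationally independent entries. Hence a two-arm study with one outcome and a correct external score generically identifies the effect in an unobserved binary risk group. In Theorems 1 and 2(a), external information is needed only to name the classes. A score that correctly orders distinct class sizes suffices, as does a known ordering of the effects.

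The next result shows what happens with one more class. Let $\Lambda_\sigma$ have independent logistic coordinates of scale $\sigma$.

**Theorem 3 (Sharpness).** *Suppose $d=1$ or $J=2$, and let $K\ge J+d$. Fix positive class sizes $w$ and vectors $m_1,\ldots,m_{J-1}$. For almost every $\tau$ in the affine space $\{\sum_hw_h\tau_{ah}=m_a\text{ for all }a\}$, the following holds.*

*(a) Let $G_0,\ldots,G_{J-1}$ be any compactly supported laws such that the mean of $G_a$ exceeds that of $G_0$ by $m_a$. For all sufficiently large $\sigma$, some model satisfying (S), with parameters $(w,\tau)$, has outcome laws exactly $G_a*\Lambda_\sigma$.*

*(b) Suppose these outcome laws come from another shift model whose control laws are compactly supported laws convolved with $\Lambda_\sigma$. Then $(w,\tau)$ still fits exactly after every sufficiently small perturbation (6) of that model.*

For every true effect array, part (b) gives control laws at which the conclusion of Theorem 2 fails, even with known class sizes. The largest number of generically identifiable classes is therefore exactly $J$ with one outcome, and exactly $d+1$ with two arms and known class sizes.

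### 2.3 Three-step estimation

Assume (S), $d=1$, and either $K<J$ or $J=K=2$. Write $M_\tau$ for the matrix in (3). Fix $T>0$, and regard $\varphi_x=\varphi(\cdot\mid x)$ as an element of the real Sobolev space $\mathcal H=H^3([-T,T];\mathbb C^J)$. Put $m_a(\varphi)=\operatorname{Im}\{\varphi_a'(0)-\varphi_0'(0)\}$.

First, split the sample into a fixed number of balanced folds. Estimate $\pi(x)$ and $\varphi_x$ outside each fold.

Second, recover the class parameters from the fitted $\varphi_x$. A pilot minimizes
$$
Q(w,\tau;\varphi)=\max_{|t|\le T}\min_{\|b\|_1\le1}\|\varphi(t)-M_\tau(t)b\|+\|m(\varphi)-\tau w\|
$$
over a compact set $\Theta(x)$, where $b\in\mathbb C^K$. This set encodes the class labels. With two arms, it also keeps $w$ near the external score. Replace the pilot $\tau$ by the nearest root of $U(\tau,\varphi)=0$, defined as follows.

- If $K<J$, $U$ is the gradient in $\tau$ of $\int_{-T}^T\sum_I|\det[M_\tau(t),\varphi(t)]_I|^2dt$, where $I$ ranges over sets of $K+1$ rows.
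- If $J=K=2$, $U$ consists of the real and imaginary parts of $\varphi_1(s)-e^{is\tau_{11}}\varphi_0(s)$, where $s=2\pi/(\tau_{12}-\tau_{11})$ and $|s|<T$.

Then obtain $w$ by least squares from $\tau w=m(\varphi)$, subject to $\sum_hw_h=1$. These operations define
$$
f_x(\varphi)=\Big(\sum_{h>c}w_h,\ \sum_{h>c}w_h\tau_{ah}\Big).
$$

Third, apply a cross-fitted one-step correction, as in Chernozhukov et al. (2018). With $f_x'$ the Fréchet derivative, set
$$
\widehat\Gamma_i=f_{X_i}(\widehat\varphi_{X_i})+f'_{X_i}(\widehat\varphi_{X_i})[\widehat\xi_i],\qquad
\widehat\xi_{i,b}(t)=\frac{\mathbb I(A_i=b)}{\widehat\pi_b(X_i)}\{e^{itY_i}-\widehat\varphi_b(t\mid X_i)\}.
$$
Set $\widehat\Gamma_i=0$ if any step is undefined. The estimator of (2) is
$$
\widehat\psi_a(z)=\frac{\sum_i\mathbb I(Z_i=z)\widehat\Gamma_{i2}}{\sum_i\mathbb I(Z_i=z)\widehat\Gamma_{i1}}.
$$

### 2.4 Inference

Call a covariate value *regular* if the truth is the only zero of $Q$ in $\Theta(x)$, $\partial_\tau U$ is nonsingular there, and the columns of $\tau$ are affinely independent.

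**Proposition 1 (Regularity).**

*(a) Let $K<J$ and let $\chi_1,\ldots,\chi_K$ be linearly independent on $[-T,T]$. For almost every $(w,\tau)$, regularity holds whenever $\Theta$ contains the truth and none of its other relabelings.*

*(b) Let $J=K=2$, and take a model outside the exceptional sets of Theorem 2(b). Suppose its two control characteristic functions at $2\pi/\Delta$ are linearly independent over $\mathbb R$. For any compact set of effects containing the truth, regularity holds if $T$ is large enough and $\Theta$ confines $w$ to a small enough neighborhood of its true value.*

Let $\Gamma$ be the signal evaluated at the true nuisance functions.

**Theorem 4 (Inference).** *Under (A1)–(A3), (S), and conditions (B1)–(B3) in Appendix A.5,*
$$
\sqrt n\{\widehat\psi_a(z)-\psi_a(z)\}=n^{-1/2}\sum_{i=1}^n\mathrm{IF}_i+o_p(1),\qquad
\mathrm{IF}=\frac{\mathbb I(Z=z)\{\Gamma_2-\psi_a(z)\Gamma_1\}}{\Pr(D>c,Z=z)}.
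$$
*The limit is $N\{0,E(\mathrm{IF}^2)\}$. The mean square of the plug-in influence values consistently estimates this variance. If the variance is positive, pointwise Wald intervals are asymptotically valid.*

The reference sample contributes no variance term, because it only selects among isolated solutions.

## 3. An analytical example

Consider three arms and two classes whose control laws are normal with unequal variances. The analyst does not assume normality. Suppose $\Delta_a=\tau_{a2}-\tau_{a1}$, $a=1,2$, are distinct and nonzero. The model is then identified under (S) at every prevalence (Appendix A.2).

Let class 2 be high risk, with $w=(3/4,1/4)$ at every $x$. Let the two active treatments have effects $(-1,-2)$ in class 1 and $(2,3)$ in class 2. Even with the exact score, risk-score weighting targets $(-1/4,-3/4)$, so both signs are wrong. Regression on the score is unavailable because the score is constant. Restriction (4) recovers the high-risk effects $(2,3)$.

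## 4. Discussion

Outcome distributions can reveal effect modification by a risk state that is never observed. Under within-class shifts, each additional arm or outcome allows at least one more class. With one outcome or two arms, the count $J+d-1$ is exact. We have not determined the exact count when both $J\ge3$ and $d\ge2$.

The approach has limitations. Condition (S) is a substantive assumption, and neither it nor sufficiency implies the other. It does have observable implications, namely (4). Theorem 4 is pointwise, needs conditional outcome laws estimated faster than $n^{-1/4}$, and makes no efficiency claim. Precision can be poor for weakly separated classes, especially with two arms. For a normal control law with standard deviation $\sigma$, the Fourier coefficient used in (5) has modulus $\exp(-2\pi^2\sigma^2/\Delta^2)$. This is about $0.29$ at $\Delta=4\sigma$ and $0.007$ at $\Delta=2\sigma$. A third arm makes every frequency available, which is a reason to include one when a latent risk group is the target.

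# Supplementary Material

## A. Theoretical results

### A.1 Preliminaries

Primes mark competitors, $e_h$ is column $h$ of $M$, and exponentials of arrays are entrywise. The array $\tau^{(j)}$ contains the $j$th coordinates of the effects. Positive constants $\kappa,C,N$ may change between lines. We use the following standard results.

**(F1) Borel's theorem** (Lang, 1987). Exponentials of distinct entire functions vanishing at zero are linearly independent over $\mathbb C$. The case $d>1$ follows by restriction to a generic line.

**(F2) Dimension of definable sets** (van den Dries, 1986, 1998). Consider sets defined by first-order formulas involving polynomials and real-analytic functions restricted to compact boxes. If such a set has fibers of dimension at most $r$ over $\mathbb R^k$, its dimension is at most $r+k$. Projection does not increase dimension, and a set of less than full dimension is null.

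**(F3) Kronecker's theorem.** Let $V$ be the smallest rational subspace containing $\nu_1,\ldots,\nu_d\in\mathbb R^r$. For every nonempty open $O\subset V$, the set of $s\in\mathbb R^d$ with $\sum_js_j\nu_j\in O+2\pi\mathbb Z^r$ is unbounded.

**(F4) Analytic sets** (Chirka, 1989; Bruns and Vetter, 1988). If a point of a complex analytic set is isolated in its fiber under a linear projection, the projection is proper with finite fibers on suitable arbitrarily small neighborhoods. There it maps analytic subsets to analytic sets of the same dimension. For $r\le k$, the $r\times k$ matrices of rank less than $r$ form a locally irreducible variety of codimension $k-r+1$. Every component of its preimage under a holomorphic map from a manifold has at most that codimension.

**(F5) Hörmander's theorem** (Hörmander, 1967). Let $\mathcal P$ be the ring of Fourier transforms of compactly supported distributions. Elements $f_1,\ldots,f_r$ generate the unit ideal of $\mathcal P$ if
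$$
\sum_k|f_k(t)|\ge\kappa(1+\|t\|)^{-N}e^{-C\|\operatorname{Im}t\|}\quad\text{on }\mathbb C^d .
$$

**(F6) Exponential sums.** Let $f(t)=\sum_k\alpha_ke^{i\gamma_kt}$ be a nonzero finite sum with real $\gamma_k$. Outside some horizontal strip, $|f(t)|\ge\kappa e^{-C|\operatorname{Im}t|}$. The number of zeros with real part in a unit interval is uniformly bounded. In every horizontal strip, $|f(t)|\ge\kappa\min\{1,\operatorname{dist}(t,f^{-1}(0))\}^N$.

The first assertion of (F6) holds because an extreme frequency dominates. For the others, the real translates of $f$ lie in a compact family of nonzero entire functions; apply Hurwitz's theorem and factor out the zeros in a fixed rectangle.

**Lemma 1.** *Let $v\mapsto u$ map a real vector space linearly onto the $J\times K$ matrices with row $u_0=0$. Let $y_0=0,y_1,\ldots,y_{J-1}$ be linear forms such that $y_a=y_b$ whenever $u_a=u_b$. Then there is a single $\ell\in\mathbb R^K$ with $y_a=\ell\cdot u_a$ for all $a$.*

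*Proof.* Taking $b=0$ gives $y_a=\ell_a\cdot u_a$. Taking $a,b\ge1$ gives $\ell_a=\ell_b$. ∎

### A.2 Proof of Theorem 1

Let $\mathcal R$ be the complex span of the functions $e^g$, with $g$ entire and $g(0)=0$. It is an integral domain; call its fraction field $\mathbb F$. A nonzero element of $\mathcal R$ vanishes on no open subset of $\mathbb R^d$. The continuous functions therefore form a torsion-free $\mathcal R$-module, which embeds in an $\mathbb F$-vector space.

**Step 1: Exceptional class sizes.** Each $\chi_h$ is nonzero and $\mathbb F$ is infinite. So there is an $\mathbb F$-linear functional taking a nonzero value $r_h$ at each $\chi_h$. After clearing denominators, $r_h=\sum_jr_{hj}e^{\gamma_{hj}}\in\mathcal R$. Define the finite sets
$$
B_h=\Big\{\sum_jn_jr_{hj}:\ n_j\in\mathbb Z,\ |n_j|\le(K+1)!\Big\}.
$$
For each nonzero $\beta\in\prod_hB_h$, choose a real hyperplane containing the real solutions of $\sum_hw_h\beta_h=0$. Let $\mathcal N_F$ be their union.

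Suppose $w\notin\mathcal N_F$ and each $\Omega_h$ is a sum of at most $(K+1)!$ terms $\pm e^g$. We claim that
$$
\sum_hw_h\chi_h\Omega_h=0\quad\Longrightarrow\quad\Omega_1=\cdots=\Omega_K=0. \tag{7}
$$
Applying the functional gives $\sum_hw_hr_h\Omega_h=0$. The coefficient $\beta_h$ of any given exponential in $r_h\Omega_h$ belongs to $B_h$. By (F1), $\sum_hw_h\beta_h=0$, so $\beta=0$. Hence $r_h\Omega_h=0$ for every $h$, proving (7).

**Step 2: Equality of column spans.** Include in $\mathcal N$ the hyperplanes on which two permutation sums in the top $K\times K$ block of $\tau^{(1)}$, including its zero row, coincide. By (F1), $M$ then has rank $K$ over $\mathbb F$.

Let a competitor's matrix $M'$ have rank $r\le K$ over $\mathbb F$, and let $M''$ consist of $r$ independent columns. Since $\varphi(t)\in\operatorname{col}M'(t)$ and $r+1\le J$, every set $I$ of $r+1$ rows gives
$$
0=\det[M'',\varphi]_I=\sum_hw_h\chi_h\det[M'',e_h]_I .
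$$
By (7), each $e_h$ lies in the $\mathbb F$-span of $M''$. Thus $r=K$, and $M$ and $M'$ have the same span.

**Step 3: Recovery of the columns.** Let $e^\gamma$, with $\gamma_0=0$, be a column of $M'$. All $(K+1)$-minors of $[e^g,e^\gamma]$ vanish.

Introduce real variables $(u,y)$ of the same shape as $(g,\gamma)$, with zero row 0. Each minor of $[e^u,e^y]$ is a signed sum of exponentials of linear forms from a fixed finite list. Let $\mathcal S$ be the subspace defined by all equalities between these forms that hold at $(g,\gamma)$. By (F1), the terms of each minor cancel within groups of equal exponents. Thus all the minors vanish throughout $\mathcal S$.

Only finitely many subspaces $\mathcal S$ can arise. Whenever the projection of one of them to the $u$-coordinates is proper, add to $\mathcal N$ a hyperplane condition on $\tau^{(1)}$ containing that projection. Differentiating the defining equalities at $t=0$ shows that $\tau^{(1)}$ lies in the projection of our $\mathcal S$. That projection is therefore onto.

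Choose a linear section $y=L(u)$ of the projection. For generic $u$ satisfying $u_a=u_b$, the matrix $e^u$ still has rank $K$, because $J-1\ge K$. Hence $e^y\in\operatorname{col}e^u$ and $y_a=y_b$. Lemma 1 gives $y_a=\ell\cdot u_a$.

Now fix rows $0,\ldots,K-1$ of $e^u$ to be independent. They determine the coefficients $\beta$ in $e^y=e^u\beta$. Row $K$ gives
$$
e^{\ell\cdot u_K}=\sum_h\beta_he^{u_{Kh}}\qquad\text{for all }u_K,
$$
so $\ell$ is a coordinate vector. There are consequently only finitely many linear sections. This forces the projection to be injective, and $\mathcal S=\{y_a=u_{ah}\text{ for all }a\}$ for some $h$. These equations are linear combinations of the equations defining $\mathcal S$, so they hold at $(g,\gamma)$. Hence $e^\gamma=e_h$.

**Step 4: Recovery of the laws.** After relabeling, $M'=M$. This matrix has full column rank on a dense set of real $t$. Equation (3) and continuity give $w_h'\chi_h'=w_h\chi_h$. Evaluation at zero identifies $w_h$, and then all class-specific laws. ∎

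**The example in Section 3.** Under (S), the $\Omega_h$ in (7) are almost periodic. One of the ratios $\chi_1/\chi_2$ and $\chi_2/\chi_1$ tends to zero at infinity, so (7) holds for every $w$. Since $M$ has rank two, Step 2 applies. A competing column with effects $\tau_{a1}+\zeta_a$ must then satisfy
$$
(e^{it\Delta_1}-1)(e^{it\zeta_2}-1)=(e^{it\Delta_2}-1)(e^{it\zeta_1}-1).
$$
The $t^2$ terms give $\zeta=r\Delta$. The $t^3$ terms give $r(1-r)(\Delta_1-\Delta_2)=0$. So the column is a true column, and Step 4 applies.

### A.3 Proof of Theorem 2

Put $q=K-J+1\le d$, and regard $\mathbb C^q$ as the first $q$ coordinates of $\mathbb C^d$.

**Step 1: Generic effects.** Almost every $\tau$ has three properties:

- **(G1)** The entries of $\tau^{(1)}$ are rationally independent.
- **(G2)** The $K$ columns of $\tau$ are affinely independent in $\mathbb R^{(J-1)d}$.
- **(G3)** $M(t)$ has rank $J$ for all small nonzero $t\in\mathbb C^q$.

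For (G2), note that $K-1\le J+d-2\le(J-1)d$. For (G3), subtract the first column of $M$ from the others. Full row rank is then equivalent to full row rank of a $(J-1)\times(K-1)$ matrix
$$
i\sum_{j\le q}t_j(\tau^{(j)}_{ah}-\tau^{(j)}_{a1})_{a\ge1,h\ge2}+O(\|t\|^2).
$$
It suffices that the linear part have full row rank for every $t\ne0$. By projective elimination, this is a Zariski-open condition on $\tau$. It is nonempty, as shown by the band matrix whose rows are successive shifts of $(t_1,\ldots,t_q,0,\ldots,0)$.

**Step 2: Competitors have finitely many discrepancies.** Choose a closed tube $\mathbb T=\{\|\operatorname{Im}t\|\le\eta'\}$ with $0<\eta'<\min(1,\eta)$. A competitor's weighted control laws are dominated by the observed control law, so they have the same exponential moment. Pad the competitor to $K$ columns using zero weights. Then
$$
\varphi^\varepsilon(t)\in\operatorname{col}M'(t)\qquad(t\in\mathbb T). \tag{8}
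$$
Call $t\in\mathbb T$ a *discrepancy* if $\operatorname{col}M(t)\not\subset\operatorname{col}M'(t)$. We show that, for almost every $\varepsilon$, every $\tau'$ satisfying (8) has finitely many discrepancies.

Fix $\tau'$, and suppose $e_h(t_l)\notin\operatorname{col}M'(t_l)$ for one $h$ and $p$ distinct points $t_l$. At each point, apply to (8) a row vector that annihilates $M'(t_l)$ but not $e_h(t_l)$. This gives $p$ affine equations in $\varepsilon$. On directions that change only $(\varepsilon_{hk})_k$ and sum to zero, their linear parts are nonzero multiples of
$$
\sum_k\varepsilon_{hk}\prod_{j=1}^d(1-it_{lj})^{-k_j},\qquad l=1,\ldots,p.
$$
Polynomials of degree less than $p$ in each variable interpolate at $p$ distinct points. These forms therefore have real rank at least $p$, and at least $p-1$ on directions summing to zero. So (8) confines $\varepsilon$ to codimension at least $p-1>(J-1)Kd$, the dimension of $\tau'$.

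For an integer $R$, consider the pairs $(\tau',\varepsilon)$ with $\|\tau'\|\le R$ such that (8) holds on $\mathbb T\cap\{\|\operatorname{Re}t\|\le R\}$ and this region contains $p$ such points. This set is definable as in (F2), and its dimension is less than that of $\varepsilon$. Its projection to $\varepsilon$ is null. A union over $R$ proves the claim.

Fix $\varepsilon$ outside these null sets. The rest of the proof uses only (8) and the mean equation in (3).

**Step 3: From frequencies to independent variables.** Put $\nu_j=(\tau^{(j)},\tau'^{(j)})$, and let $V$ be the smallest rational subspace containing $\nu_1,\ldots,\nu_d$. Write its elements as $v=(u,u')$, with a zero row 0 appended. By (G1), $v\mapsto u$ is onto. In the complexification of $V$, consider the germs at zero
$$
\mathcal Z=\{\operatorname{rank}e^{iu}<J\},\quad
\mathcal Z'=\{\operatorname{rank}e^{iu'}<J\},\quad
\mathcal Z''=\{\operatorname{rank}[e^{iu},e^{iu'}]<J\}.
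$$
We prove that $\mathcal Z=\mathcal Z''$.

The differences $e^{iu_{ah}}-e^{iu_{a1}}$, $a\ge1$, $h\ge2$, form part of a local coordinate system. By (F4), $\mathcal Z$ is irreducible of codimension $q$. The germ $\mathcal Z'$ contains zero. Take any irreducible component $\mathcal C$ of it; its codimension is at most $q$. The germ
$$
\widetilde{\mathcal C}=\Big\{(v,t):\ t\in\mathbb C^q,\ v+\sum_{j\le q}t_j\nu_j\in\mathcal C\Big\}
$$
is irreducible of dimension at least $\dim V$.

By (G3) and Step 2, $M'(t)$ has rank $J$ for all small nonzero $t\in\mathbb C^q$. Thus zero is isolated in the fiber of $\widetilde{\mathcal C}$ over $v=0$. By (F4), $\widetilde{\mathcal C}$ has dimension exactly $\dim V$ and projects onto a neighborhood of $v=0$.

Suppose $\mathcal C\not\subset\mathcal Z''$. The part of $\widetilde{\mathcal C}$ corresponding to $\mathcal C\cap\mathcal Z''$ then projects to a proper analytic subset. This subset misses a nonempty open set $O$ of small real $v$. For each $v\in O$, there is a small $t$ such that $v+\sum_jt_j\nu_j$ lies in $\mathcal Z'\setminus\mathcal Z''$.

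By (F3), $\sum_js_j\nu_j$ is congruent modulo $2\pi$ to such a $v$ for an unbounded set of real $s$. Each corresponding $s+t$ is a discrepancy, contradicting Step 2. Hence $\mathcal C\subset\mathcal Z''\subset\mathcal Z$. Dimension and irreducibility give equality. In particular:

> **(∗)** For small complex $v$ with $\operatorname{rank}e^{iu}=J-1$, the linear relation among the rows of $e^{iu}$ also holds among the rows of $e^{iu'}$.

**Step 4: A linear relation between the effects.** For generic small $v$ with $u_a=u_b$, the rank of $e^{iu}$ is $J-1$. By (∗), $u_a'=u_b'$, and linearity extends this to the whole subspace $\{u_a=u_b\}$. Lemma 1 gives a $K\times K$ matrix $L$ with $u_a'=Lu_a$ for all $a$. It is rational because $V$ is rational. Since every $\nu_j$ lies in $V$,
$$
\tau_{ak}'=\sum_hL_{kh}\tau_{ah}. \tag{9}
$$

**Step 5: Three or more arms.** Choose row 1 of $e^{iu}$ to be a generic $x$ near $\mathbf 1$. Choose row 2 to be $\alpha\mathbf 1+\beta x$, with $(\alpha,\beta)$ near $(1/2,1/2)$, and choose the other rows generically. For any row $\ell$ of $L$, write $x^\ell=\prod_hx_h^{\ell_h}$. Property (∗) and continuity give
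$$
(\alpha\mathbf 1+\beta x)^\ell=\alpha+\beta x^\ell .
$$
At $\alpha=\beta=1/2$, comparison of second derivatives shows that the Hessian of $x^\ell$ vanishes at $\mathbf 1$. Thus $\ell_h^2=\ell_h$, and $\ell_h\ell_k=0$ for $h\ne k$. Taking $\alpha+\beta\ne1$ excludes $\ell=0$.

Every competing column is therefore a true column. By the mean equation and (G2), the competitor puts total weight $w_h>0$ on column $h$. It has only $K$ columns, so each occurs once. This proves (a).

**Step 6: Two arms.** Apply (∗) with $u_1$ a small multiple of $\mathbf 1$. It gives $L\mathbf 1=\mathbf 1$. Since $w'=w$, the mean equation, (9), and (G2) give $L^\top w=w$. As $L$ is rational and the entries of $w$ are rationally independent, $L$ is the identity. This proves (b). ∎

### A.4 Proof of Theorem 3

Let $\iota_a$ be the coordinate vector of arm $a$. The use of Diophantine translations below is in the spirit of Laczkovich (1990).

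**Lemma 2.** *Under the dimension conditions of Theorem 3, for almost every $\tau$,*
$$
t_j\iota_a\in M\mathcal P^K\qquad(a\ge1,\ j\le d). \tag{10}
$$

*Proof for $J=2$.* Multiply row 1 by $e^{-it\cdot\tau_{11}}$ and change coordinates linearly. It suffices to show that each $t_j$ lies in the ideal generated by
$$
e^{it_1}-1,\ \ldots,\ e^{it_d}-1,\ e^{i\alpha\cdot t}-1 .
$$
For almost every $\alpha$, Borel–Cantelli gives $\operatorname{dist}(\alpha\cdot k,\mathbb Z)\ge\kappa\|k\|^{-d-1}$ for all nonzero $k\in\mathbb Z^d$.

Replace generator $j$ by $(e^{it_j}-1)/t_j$, and fix a small $\kappa'>0$. If $\operatorname{dist}(t,2\pi\mathbb Z^d)\ge\kappa'(1+\|t\|)^{-d-1}$, one of the first $d$ functions has modulus at least a constant times $(1+\|t\|)^{-d-2}$. Otherwise $t$ is close to some $2\pi k$. For $k\ne0$, the last function has a polynomial lower bound. For $k=0$, the modified function is bounded away from zero. By (F5), the modified list generates 1. Multiplication by $t_j$ proves (10).

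*Proof for $d=1$.* Let $M^{[j]}$ contain the first $j$ rows and $j+1$ columns of $M$, and let $s_j(t)$ be its $j$th singular value. We prove by induction that, for almost every $\tau$,
$$
s_j(t)>0\ \ (t\ne0),\qquad s_j(t)\ge\kappa|t|^{-N}\ \ (|t|\ge1)\ \text{ in each horizontal strip}. \tag{11}
$$
The case $j=1$ is immediate.

Write $M^{[j+1]}=[S,x]$, where $S$ is square and $x=(1,e^{it\xi_1},\ldots,e^{it\xi_j})^\top$. Fix the parameters of $S$ so that (11) holds for its first $j$ rows and $\det S\not\equiv0$. At each nonzero root $t_n$ of $\det S$, the rank is $j$. Let $\ell_n$ be a unit left null vector.

As a function of $\xi$, $\ell_nx(t_n)$ is analytic and not identically zero. So for almost every $\xi$ it is nonzero for every $n$. Moreover, on a fixed cube and for $|\operatorname{Re}t_n|\ge1$,
$$
\operatorname{Leb}\{\xi:|\ell_nx(t_n)|<\delta\}\le C\delta .
$$
Indeed, if all coordinates $\ell_{na}$, $a\ge1$, are below a small fixed constant, the modulus is at least $1/2$. Otherwise, fixing the other coordinates confines some phase $\xi_a\operatorname{Re}t_n$ to an arc of length $C\delta$ modulo $2\pi$. By (F6) and Borel–Cantelli, for almost every $\xi$ we have $|\ell_nx(t_n)|\ge|t_n|^{-2}$ for all but finitely many $n$.

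Decompose a unit row vector as $v=\alpha\ell_n+v_\perp$. At $t_n$,
$$
\|vS\|\ge s_j\|v_\perp\|,\qquad |vx|\ge|\alpha||\ell_nx|-C\|v_\perp\| .
$$
Hence $s_{j+1}(t_n)\ge\kappa s_j(t_n)|\ell_nx(t_n)|$, a polynomial lower bound. Singular values are Lipschitz in $t$ on a strip, so the bound persists within a polynomially small distance of each large root. Away from those neighborhoods, use $s_{j+1}\ge\kappa|\det S|$ and (F6). Compactness handles bounded $t$. This proves (11).

Now replace each row $a\ge1$ of $M$ by $(\text{row }a-\text{row }0)/t$, obtaining a matrix $\widetilde M$ over $\mathcal P$. Its maximal minors are those of $M$ divided by $t^{J-1}$, and $\widetilde M(0)$ has rank $J$ for almost every $\tau$. By (11) and (F6), these minors satisfy (F5). Combining the corresponding adjugate matrices gives a matrix $B$ over $\mathcal P$ with $\widetilde MB=I$. Its column $a\ge1$ satisfies $MB_a=t\iota_a$. ∎

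Adding a common vector to all effects of one arm multiplies a row of $M$ by a unit of $\mathcal P$, and preserves (10). By Fubini's theorem, (10) therefore holds almost everywhere on each affine space in Theorem 3.

**Step 1: A signed solution.** If $f\in\mathcal P$ and $f(0)=0$, setting its coordinates to zero successively gives $f=\sum_jt_jf_j$, with $f_j\in\mathcal P$ and $f_j(0)=\partial_jf(0)$.

Let $\widehat G$ be the vector of characteristic functions of the $G_a$, and put $r=\widehat G-\widehat G_0Mw$. Then $r_0=0$. Each other coordinate vanishes to second order at zero, by the mean constraint. Thus (10) gives $r=M\beta$ with $\beta\in\mathcal P^K$ and $\beta(0)=0$.

The vector $w\widehat G_0+\beta$ is the transform of compactly supported distributions $\mu_h$ with masses $w_h$, satisfying
$$
\sum_h\mu_h(\cdot-\tau_{ah})=G_a\qquad\text{for all }a .
$$
Taking real parts, we may assume that the $\mu_h$ are real.

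**Step 2: Positivity.** Let $\lambda_\sigma$ be the density of $\Lambda_\sigma$. Every derivative of $\log\lambda_1$ of positive order is bounded. As $\sigma\to\infty$, the function $u\mapsto\lambda_\sigma(y-u)/\lambda_\sigma(y)$ therefore tends to 1 with all derivatives on compact sets, uniformly in $y$. Hence $(\mu_h*\lambda_\sigma)/\lambda_\sigma\to w_h$ uniformly. For large $\sigma$,
$$
w_h^{-1}\mu_h*\lambda_\sigma\ge\lambda_\sigma/2. \tag{12}
$$
The functions on the left are the required control densities. This proves (a).

**Step 3: Perturbations.** Let $M^*$ belong to the other model. Each column of $M^*$ differs from $e_1$ by a vector that is zero in row 0 and vanishes at $t=0$. By (10), $M^*=MB$ for a matrix $B$ over $\mathcal P$.

Perturbation (6) changes the observed transforms by $M^*b^\varepsilon$, where $b^\varepsilon$ is linear in $\varepsilon$ and $b^\varepsilon(0)=0$. Add the real part of the inverse transform of $Bb^\varepsilon$ to the weighted control densities from Step 2. This reproduces the perturbed outcome laws and preserves class sizes.

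For $\sigma>1$, all densities appearing in (6) and all their derivatives are $O(\lambda_\sigma)$. Convolution with a compactly supported distribution preserves this bound. The correction is thus $O(\|\varepsilon\|)\lambda_\sigma$, and (12) ensures positivity for small $\varepsilon$. ∎

### A.5 Regularity conditions

**B1 (sampling and moments).** $X$ takes values in a compact metric space, and $x\mapsto(w(x),\tau(x),\varphi_x)$ is continuous. Also $\sup_{a,x}E(Y^6\mid A=a,X=x)<\infty$ and $\Pr(D>c,Z=z)>0$.

**B2 (regularity).** The graph of $\Theta$ is compact, $\Theta(x)$ contains the truth, and every $x$ is regular.

**B3 (nuisance rates).** In each fold, the fitted propensities are bounded away from zero and $\sup_x\|\widehat\varphi_x-\varphi_x\|_{\mathcal H}=o_p(1)$. The $L^2(P_X)$ errors $r_\pi$ and $r_\varphi$, the latter in $\mathcal H$-norm, satisfy $r_\pi=o_p(1)$ and $r_\varphi(r_\varphi+r_\pi)=o_p(n^{-1/2})$.

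For finitely many covariate values, empirical frequencies and characteristic functions satisfy B3 with probability tending to one.

### A.6 Proof of Proposition 1

**(a)** Steps 1–3 of Appendix A.2 use only (4), and apply with $[-T,T]$ in place of $\mathbb R^d$. Affine independence holds for almost every $\tau$ and determines $w$ from the means. So the zeros of $Q$ are exactly the relabelings of the truth.

At the truth, $\partial_\tau U$ is twice the Gram matrix of the derivatives of the minors. Let $\delta$ be a null direction, with $\delta_{0h}=0$. Differentiating the identity $\det[M_\tau,M_\tau b]_I=0$ shows that
$$
\det\Big[x,\ \Big(\sum_h\delta_{ah}x_{ah}w_h\chi_h(t)\Big)_a\Big]_I=0
\quad\text{at }x=M_\tau(t),\quad |t|\le T. \tag{13}
$$

Choose a basis for the span of the $\chi_h$ over the fraction field of exponential sums with real frequencies. Scale it so that the coordinates of the $\chi_h$ are exponential sums. For almost every $\tau$, its entries are rationally independent modulo the rational span of the frequencies of these coordinates. Distinct monomials in the $x_{ah}$ then contribute disjoint frequencies to each coordinate of (13). The coefficient of each monomial must vanish. Thus (13) holds for every complex matrix $x$ whose row 0 is $\mathbf 1$.

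Choose $I$ containing $0$ and $a$. Set row $a$ equal to $\mathbf 1$, and make the remaining $K$ rows independent. Equation (13) becomes $\sum_h\delta_{ah}w_h\chi_h=0$. Linear independence gives $\delta=0$.

**(b)** For $\tau'$ near $\tau$ and $s'=2\pi/\Delta'$, the complex form of $U$ is
$$
\sum_{h=1}^2w_h\chi_h(s')\{e^{is'\tau_{1h}}-e^{is'\tau_{1h}'}\}.
$$
Its derivative at the truth is $\delta\mapsto-ise^{is\tau_{11}}\sum_hw_h\chi_h(s)\delta_h$, which is nonsingular. For $T>|s|+1$, nearby zeros of $Q$ solve $U=0$. The truth is therefore the only zero in a neighborhood that does not depend on $T$.

If (b) failed, there would be zeros outside this neighborhood with $T\to\infty$ and $w'\to w$. A limit point would satisfy the mean equation with weights $w$, and (8) at all real $t$. It would then satisfy (8) on $\mathbb T$. For $\Delta'\ne0$, this is because $M'$ is invertible off the real line; for $\Delta'=0$, use analytic continuation. Appendix A.3 forces the limit to be the truth, a contradiction. ∎

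### A.7 Proof of Theorem 4

**Step 1: Uniform smoothness.** Since $\mathcal H$ embeds in $C^{2,1/2}$, $U$ is twice continuously differentiable near the compact set $\{(\tau(x),\varphi_x)\}$. By B2 and the implicit function theorem, there are $\rho,\delta>0$, independent of $x$, with the following property. If $\|\varphi-\varphi_x\|_{\mathcal H}<\delta$, then $U(\cdot,\varphi)$ has exactly one root within $\rho$ of $\tau(x)$. This root lies within $\rho/4$ and has uniformly bounded first and second derivatives in $\varphi$.

The criterion $Q$ is continuous, and Lipschitz in $\varphi$. By compactness and uniqueness, decreasing $\delta$ puts every pilot within $\rho/4$ of the truth. The nearest root is then the root just described. Affine independence makes the least-squares step smooth. Consequently $f_x$ has uniformly bounded first and second derivatives on these neighborhoods, after decreasing $\delta$ again if necessary.

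**Step 2: The remainder.** By B3, all fitted transforms lie in these neighborhoods with probability tending to one. Conditional on the training sample,
$$
E(\widehat\xi_b\mid X)=(\pi_b/\widehat\pi_b)(\varphi_b-\widehat\varphi_b).
$$
Taylor's theorem gives
$$
\|E(\widehat\Gamma\mid X)-f_X(\varphi_X)\|
\le C\|\widehat\varphi_X-\varphi_X\|_{\mathcal H}
\{\|\widehat\varphi_X-\varphi_X\|_{\mathcal H}+\|\widehat\pi(X)-\pi(X)\|\}.
$$
The integral of the right side is $o_p(n^{-1/2})$.

The Sobolev norm of $t\mapsto e^{itY}$ is at most $C(1+|Y|^3)$. So B1 and B3 give $\Gamma\in L^2$ and $\|\widehat\Gamma-\Gamma\|_{L^2}=o_p(1)$. Conditional Chebyshev's inequality in each fold yields
$$
n^{-1/2}\sum_i\mathbb I(Z_i=z)(\widehat\Gamma_i-\Gamma_i)=o_p(1).
$$

**Step 3: Linearization and variance.** We have $E(\Gamma\mid X)=f_X(\varphi_X)$. Equation (2), the central limit theorem, and the delta method for a ratio give the stated expansion and limit. The $L^2$ convergence in Step 2 and conditional Markov's inequality show that the empirical mean squared error of the estimated influence values is $o_p(1)$. The law of large numbers then gives variance consistency. ∎
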